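\documentclass[twocolumn,prb,amssymb,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{dcolumn}

\begin{document}

\title{Upper limit on the Rashba splitting and antilocalization of holes in strained quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic in quasimomentum Rashba splitting of the ground hole subband is studied in the six-band Luttinger-Kohn model at arbitrary strain. It is proved that no confining potential can raise the Rashba coefficient above an explicit limit, which is set by the Luttinger parameters and falls as the inverse square root of the strain splitting. In the four-band model the limit is optimal to within 0.6\% for In$_{0.2}$Ga$_{0.8}$As, GaAs, and Ge. Bounds at finite quasimomentum are also derived, together with a hole density below which the Rashba mechanism cannot produce the antilocalization maximum.
\end{abstract}
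\pacs{71.70.Ej, 73.21.Fg, 73.20.Fz}

\maketitle

Two-dimensional (2D) holes are attractive for spin devices because their spin can be handled by a gate. The coupling that makes this possible is the Rashba term,\cite{Rashba} which appears when the confining potential is asymmetric. For heavy holes it comes from the admixture of light-hole states and is cubic in the in-plane quasimomentum $k$.\cite{Gerchikov,Winkler} Biaxial compression, typical of In$_x$Ga$_{1-x}$As and Ge wells, moves the light holes away and weakens this admixture. The loss is large: calculations for Ge give two to three orders of magnitude between unstrained and strained structures.\cite{Kalo} It is therefore natural to ask how much splitting can be recovered by shaping the well.

The splitting is often measured through antilocalization. Minkov {\em et al.}\cite{Minkov} found that the magnetoconductivity of $p$-type strained GaAs/In$_x$Ga$_{1-x}$As/GaAs wells follows the Hikami-Larkin-Nagaoka (HLN) expression.\cite{HLN} They attributed this to the cubic Rashba term and derived an approximate formula for it at large strain. Cubic splitting was later observed in strained Ge,\cite{Moriya} and the magnetoconductivity was calculated beyond the diffusion regime.\cite{Glazov} The Rashba coefficient itself has been studied one structure at a time, by sums over subbands,\cite{Winkler,Coppini} by variational methods,\cite{Marcellina,Terrazos} and recently by numerical optimization within chosen families of profiles.\cite{DelVecchio} The bounds of Ref.~\onlinecite{Xiong} concern the dependence of the linear term on the growth direction. To our knowledge, no limit on the cubic term that holds for all profiles has been found.

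In this paper we derive such a limit. We first reduce the Rashba coefficient of the six-band model to the solution of one scalar equation, without assuming that the strain is large. We then bound the coefficient for every confining potential and construct wells that nearly reach the bound. Finally, we treat finite $k$ and apply the result to antilocalization.

We consider a [001] well and count energy into the valence band. In the basis of the orbitals $x$, $y$, $z$ and spin, the six-band Hamiltonian with strain\cite{LK,BP} is
\begin{equation}
H=T+U(z)+\frac32\Delta(z)\,|z\rangle\langle z|+\frac{\Delta_0}{3}\,(1-{\bf L}\cdot\boldsymbol\sigma).
\label{H}
\end{equation}
The kinetic matrix has the elements $T_{xx}=(\gamma_1+4\gamma_2)k_x^2+a(k_y^2+k_z^2)$, $T_{xy}=6\gamma_3k_xk_y$, and their cyclic permutations. The Luttinger parameters $\gamma_i=\hbar^2\gamma_i^L/(2m_0)$ are positive, and
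\begin{align*}
a&=\gamma_1-2\gamma_2>0, & b&=\gamma_1+2\gamma_2,\\
\bar\gamma&=(\gamma_3+\gamma_2)/2, & \tilde\gamma&=(\gamma_3-\gamma_2)/2.
\end{align*}
As in Ref.~\onlinecite{Minkov}, the $\gamma_i$ and the split-off energy $\Delta_0$ do not depend on $z$. We assume $\gamma_2\le\gamma_3\le1.6\,\gamma_2$, which holds for GaAs, InAs, InSb, and Ge, though not for Si.

The function $\Delta(z)$ is the local strain splitting of the $\Gamma_8$ band, denoted by $2|S|$ in Ref.~\onlinecite{Minkov}. It is bounded and satisfies $\Delta(z)\ge\Delta_s\ge0$ wherever the hole can go. The heavy-hole band edge $U(z)$ includes the electrostatic potential and is arbitrary; steps, hard walls, and $\delta$-layers are allowed. We only require that the ground level $E_0$ of $ak_z^2+U$ be isolated, and that the light-hole and split-off states at $k=0$ begin at a distance $E_g>0$ above it.

Let $\psi(z)>0$ be the normalized ground state, and put
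\begin{equation}
h=ak_z^2+U-E_0,\qquad R=\frac{D}{h+D},\qquad D=\frac23\Delta_0 .
\end{equation}
Then $h\ge0$, $h\psi=0$, $0\le R\le1$, and $R\psi=\psi$. Define the real function $\zeta(z)$ by
\begin{equation}
\left[6\gamma_2k_z^2+\frac32\Delta(z)+h\left(1+\frac R2\right)\right]\zeta=\psi',
\label{zeta}
\end{equation}
where the prime means $d/dz$. We write $\langle f,g\rangle=\int fg\,dz$ and $\|f\|^2=\langle f,f\rangle$, and introduce
\begin{equation}
X=\langle\zeta,\psi'\rangle,\qquad J=\langle\zeta,\psi\rangle .
\end{equation}
As shown in Appendix~\ref{appA}, the band-edge mass $m$ is given by
\begin{equation}
\frac{\hbar^2}{2m}=\gamma_1+\gamma_2-18\gamma_3^2X .
\label{mass}
\end{equation}
The leading spin-flip element of the subband Hamiltonian is $-i(\alpha_3k_+^3-\alpha_1k^2k_-)$, where $k_\pm=k_x\pm ik_y$ and
\begin{equation}
\alpha_3=18\gamma_3\left[\bar\gamma J+6\gamma_3^2\langle R\zeta,\zeta'\rangle\right],\quad
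\alpha_1=18\gamma_3\tilde\gamma J .
\label{alpha}
\end{equation}
In the axial approximation $\alpha_1=0$, and the branches are shifted by $\pm\hbar\Omega_3$ with $\hbar\Omega_3=|\alpha_3|k^3$.

Equation~(\ref{alpha}) is the known perturbation series\cite{Winkler,Coppini} summed over all subbands and the continuum by the Dalgarno-Lewis method.\cite{DL} The four-band model, $\Delta_0\to\infty$, corresponds to $R=1$. In that case $\langle R\zeta,\zeta'\rangle=0$ and
\begin{equation}
\alpha_3=12\gamma_3\bar\gamma\,\langle\psi,G\psi'\rangle,\quad
G=\left[h+4\gamma_2k_z^2+\Delta(z)\right]^{-1}.
\label{four}
\end{equation}

The formula of Ref.~\onlinecite{Minkov}, taken at $\Delta_0\to\infty$, is Eq.~(\ref{four}) with the light-hole kinetic energy $bk_z^2$ dropped from $G^{-1}$. This step is not justified even at large strain. Take a smooth, polynomially growing $U$ and a constant $\Delta$. Expand $G$ in powers of $K/\Delta$, where $K=h+4\gamma_2k_z^2$. Since $K\psi=-4\gamma_2\psi''$, the terms of order $\Delta^{-1}$ and $\Delta^{-2}$ vanish. Using $h\psi'=-U'\psi$, $a\psi''=(U-E_0)\psi$, and $\int\psi^2U'dz=0$, we find
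\begin{equation}
\langle\psi,G\psi'\rangle=\frac{4\gamma_2}{a\Delta^3}\int\psi^2UU'dz+O(\Delta^{-4}).
\label{large}
\end{equation}
Replacing $G$ by $(U-E_0+\Delta)^{-1}$ gives $-\Delta^{-3}\int\psi^2UU'dz$ instead. The two results differ by the factor $-4\gamma_2/a$, which is $-5.6$ for the parameters of Ref.~\onlinecite{Minkov}. Thus the cubic law survives at any strain, but its coefficient has to be taken from Eq.~(\ref{alpha}).

Let us now state the main result. For every $U(z)$ and $\Delta(z)$ of the kind described above,
\begin{equation}
|\alpha_3|\le\alpha_{\max}=
\frac{3\gamma_3\bar\gamma}{\left(\sqrt{\gamma_2}+\sqrt{\gamma_2+2A/3}\right)\sqrt{\Delta_*}} ,
\label{main}
\end{equation}
and $|\alpha_1|\le(\tilde\gamma/\bar\gamma)\,\alpha_{\max}$. In the six-band model with any $\Delta_0>0$,
\begin{equation}
A=a,\qquad \Delta_*=\max\{\Delta_s,\,E_g/6\}.
\label{six}
\end{equation}
In the four-band model one may take
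\begin{equation}
A=3a/2,\qquad \Delta_*=\max\{\Delta_s,\,E_g/4\}.
\label{fourA}
\end{equation}
The form with $E_g$ covers unstrained structures and wells with unstrained barriers. If $\Delta_s>0$ and the band-edge mass is known, the bound can be tightened to
\begin{equation}
|\alpha_3|\le\frac{18\gamma_3\bar\gamma}{\sqrt{3\Delta_s/2}}
\left[\sqrt{X(1-4AX)}-\sqrt{6\gamma_2}\,X\right],
\label{trade}
\end{equation}
with $X$ found from Eq.~(\ref{mass}). The right-hand side vanishes at both ends of the allowed range $0<X<1/(6\gamma_2+4A)$. At a given strain, a large splitting therefore requires an intermediate mass.

The proof starts from the ground-state representation
\begin{equation}
\langle\zeta,h\zeta\rangle=a\int\left(\zeta'-\zeta\,\psi'/\psi\right)^2dz .
\label{gs}
\end{equation}
The overlap of $\zeta'-\zeta\psi'/\psi$ with $\psi$ equals $-2X$, so the Cauchy-Schwarz inequality gives $\langle\zeta,h\zeta\rangle\ge4aX^2$. This is a form of the Thomas-Reiche-Kuhn sum rule, which has long been used to bound optical susceptibilities.\cite{Kuzyk} Note that $U(z)$ has dropped out.

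Multiply Eq.~(\ref{zeta}) by $\zeta$ and integrate. The operator $h(1+R/2)$ is at least $h$, and it equals $3h/2$ in the four-band model. Hence
\begin{equation}
X\ge c\,\|\zeta'\|^2+d\,\|\zeta\|^2+rX^2
\label{energy}
\end{equation}
with
\begin{equation}
(c,d,r)=\left(6\gamma_2,\ 3\Delta_s/2,\ 4A\right).
\label{set1}
\end{equation}
We also have $X\ge d_g\|\zeta\|^2$, where $d_g=E_g$ for six bands and $d_g=3E_g/2$ for four bands (Appendix~\ref{appA}). Average this inequality with Eq.~(\ref{energy}), omitting the term with $\Delta_s$. The result is again Eq.~(\ref{energy}), now with
\begin{equation}
(c,d,r)=\left(3\gamma_2,\ d_g/2,\ 2A\right).
\label{set2}
\end{equation}

Write $\alpha_3=18\gamma_3\bar\gamma F$, where
\begin{equation}
F=J+w\langle R\zeta,\zeta'\rangle,\qquad w=6\gamma_3^2/\bar\gamma\le12\gamma_2 .
\end{equation}
The last inequality follows from $\gamma_3\le1.6\,\gamma_2$. The reflection $z\to-z$ reverses $F$ and preserves $X$, so it suffices to bound $F$ from above. Separate the components along $\psi$:
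\begin{equation}
\zeta=J\psi+\xi,\qquad \zeta'=-X\psi+\eta,
\end{equation}
with $\xi$ and $\eta$ orthogonal to $\psi$. From $\langle\zeta,\zeta'\rangle=0$ and $R\psi=\psi$ we get
\[
\langle\xi,\eta\rangle=JX,\qquad
\langle R\zeta,\zeta'\rangle=-\langle(1-R)\xi,\eta\rangle .
\]
Therefore, for any number $\nu$,
\begin{equation}
F=J-\nu JX+\big\langle[\nu-w(1-R)]\xi,\eta\big\rangle .
\end{equation}

Let $d>0$ and take $\nu=2\lambda\sqrt{cd}$, where
\begin{equation}
\lambda\ge w/(4\sqrt{cd}).
\label{adm}
\end{equation}
The spectrum of $\nu-w(1-R)$ then lies in $[-\nu,\nu]$. So the last term of $F$ does not exceed $\nu\|\xi\|\|\eta\|\le\lambda(d\|\xi\|^2+c\|\eta\|^2)$. By Eq.~(\ref{energy}),
\[
d\|\xi\|^2+c\|\eta\|^2\le X-rX^2-dJ^2-cX^2 .
\]
Collecting the terms and then maximizing over $J$, we obtain
\begin{eqnarray}
F&\le&J-\lambda\left(\sqrt d\,J+\sqrt c\,X\right)^2+\lambda X(1-rX)\nonumber\\
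&\le&\frac1{4\lambda d}-\sqrt{\frac cd}\,X+\lambda X(1-rX).
\label{master}
\end{eqnarray}

Two choices of $\lambda$ finish the proof. First take $\lambda=t\sqrt{c/d}$ with $t=\sqrt{1+r/c}$. Condition (\ref{adm}) becomes $w\le4tc$, which holds for both sets (\ref{set1}) and (\ref{set2}). Maximizing Eq.~(\ref{master}) over $X$ gives
\begin{eqnarray}
F&\le&\frac{1}{4t\sqrt{cd}}\left(1+\frac{t-1}{t+1}\right)\nonumber\\
&=&\frac{1}{2\sqrt d\,\left(\sqrt c+\sqrt{c+r}\right)} .
\end{eqnarray}
The set (\ref{set1}) yields Eq.~(\ref{main}) with $\Delta_*=\Delta_s$, and the set (\ref{set2}) yields it with $\Delta_*=d_g/6$. The same argument with $w=0$ bounds $J$, and hence $\alpha_1$.

Next use the set (\ref{set1}) and take $\lambda=1/(2\sqrt{dY})$, where $Y=X(1-rX)$. Since $\|\zeta'\|^2\ge X^2$, Eq.~(\ref{energy}) gives $0<X<1/(c+r)$ and $0<Y<1/c$. Condition (\ref{adm}) then follows from $w\le2c$, and Eq.~(\ref{master}) becomes Eq.~(\ref{trade}).

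Let us see how close a well can come to the limit. Consider the four-band model with $\Delta(z)=\Delta_s>0$. Place a hard wall at $z=0$ and an attractive $\delta$-layer at a small distance $\varepsilon$ from it:
\begin{equation}
U-E_0=-a\left(\frac1\varepsilon+q\right)\delta(z-\varepsilon)+aq^2\,\Theta(z-\varepsilon),
\label{well}
\end{equation}
where $\Theta$ is the step function. The ground state is $\psi=Nz/\varepsilon$ for $0<z<\varepsilon$ and $\psi=Ne^{-qs}$ for $s=z-\varepsilon>0$. As $\varepsilon\to0$, $N^2\to2q$.

Put $\chi=G\psi$. From $4\gamma_2\|\chi'\|^2+\Delta_s\|\chi\|^2\le\langle\chi,\psi\rangle\le\|\chi\|$ it follows that $\|\chi'\|$ is bounded uniformly in $\varepsilon$. Hence $\chi=O(\sqrt\varepsilon)$ for $0<z\le\varepsilon$, and this interval contributes only $O(\sqrt\varepsilon)$ to $\langle\chi,\psi'\rangle$. In other words, the heavy hole reaches the wall while the light hole stays away from it. For $s>0$,
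\[
\chi=N\,\frac{e^{-qs}-e^{-Qs}}{b(Q^2-q^2)}+\chi(\varepsilon)e^{-Qs},\quad bQ^2=aq^2+\Delta_s .
\]
Integration gives $\langle\psi,G\psi'\rangle\to-q/[b(Q+q)^2]$. With $x=q/Q$ and the ratio of light to heavy masses $u=a/b$, this means
\begin{equation}
|\alpha_3|\to\frac{12\gamma_3\bar\gamma}{\sqrt{b\Delta_s}}\;\frac{x\sqrt{1-ux^2}}{(1+x)^2}.
\label{lower}
\end{equation}
The best choice is $x=(\sqrt{1+8u}-1)/(4u)$.

In the same notation the four-band limit with $\Delta_*=\Delta_s$ reads
\begin{equation}
\alpha_{\max}=\frac{12\gamma_3\bar\gamma}{\sqrt{b\Delta_s}}\;
\frac{1}{2\left(\sqrt{1-u}+\sqrt{1+3u}\right)} .
\label{upper}
\end{equation}
The last factors of Eqs.~(\ref{lower}) and (\ref{upper}) both expand as $\frac14\left(1-\frac12u+\frac78u^2\right)+O(u^3)$. The limit is thus optimal up to a relative error of order $u^3$.

The values for three materials are collected in Table~\ref{tab1}. The largest possible four-band coefficient lies between two numbers that differ by less than 0.6\%. For these materials, a six-band bound that holds for all $\Delta_0$ cannot be lower than Eq.~(\ref{main}) by more than 7\%. Note also the dependence on strain. In a fixed smooth well the coefficient falls as $\Delta^{-3}$ or faster, by Eq.~(\ref{large}). In the best well it falls only as $\Delta^{-1/2}$.

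\begin{table}[b]
\caption{The product $|\alpha_3|\sqrt{\Delta_s}$ in meV$^{3/2}$\,nm$^3$: the value approached by the well (\ref{well}), and the four-band and six-band upper limits. The Luttinger parameters are from Ref.~\onlinecite{Minkov} (first row) and Ref.~\onlinecite{Marcellina}.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $\gamma_1^L$ & $\gamma_2^L$ & $\gamma_3^L$ & Eq.~(\ref{lower}) & 4-band & 6-band\\
\colrule
In$_{0.2}$Ga$_{0.8}$As & 9.5 & 3.5 & 3.5 & 1997 & 2000 & 2086\\
GaAs & 6.85 & 2.10 & 2.90 & 1402 & 1410 & 1498\\
Ge & 13.38 & 4.24 & 5.69 & 3904 & 3922 & 4153
\end{tabular}
\end{ruledtabular}
\end{table}

We do not claim that the form of the limit with $E_g$ is optimal, but ordinary structures come within a factor of two of it. For unstrained GaAs heterojunctions, the variational calculation of Ref.~\onlinecite{Marcellina} gives $|\alpha_3|=530$, $670$, and $1150$~meV\,nm$^3$ at $E_g=8.32$, $9.46$, and $2.68$~meV. These values are 54\%, 73\%, and 67\% of the limit set by Eqs.~(\ref{main}) and (\ref{fourA}).

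The expansion in $k$ can fail at experimental densities,\cite{Marcellina} so a bound on the full splitting is also needed. Let $2\hbar\Omega$ be the exact distance between the two branches of the ground subband in the four-band model. In Appendix~\ref{appB} we prove that, for every well,
\begin{eqnarray}
\hbar\Omega&\le&\frac{3\gamma_3\gamma_\theta\,k^3}{2\sqrt{\gamma_2(\Delta_s-2\gamma_2k^2)}}
\quad\text{if }2\gamma_2k^2<\Delta_s,\qquad\label{fin1}\\
\hbar\Omega&\le&\frac{3\gamma_3^2}{2\gamma_2}\,k^2\quad\text{for all }k .\label{fin2}
\end{eqnarray}
Here $\gamma_\theta=(\gamma_2^2\cos^22\theta+\gamma_3^2\sin^22\theta)^{1/2}$, and $\theta$ is the angle between ${\bf k}$ and [100]. For In$_{0.2}$Ga$_{0.8}$As at $k\to0$, Eq.~(\ref{fin1}) is only 16\% above Eq.~(\ref{upper}). At a hole density $p=10^{12}$~cm$^{-2}$ one has $2\gamma_2k_F^2\simeq17$~meV, well below the strain splitting of $90$~meV.

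Let us turn to antilocalization. In the axial approximation and the diffusion regime, the magnetoconductivity has the HLN form\cite{HLN,ILP}
\begin{equation}
\Delta\sigma=\frac{e^2}{2\pi^2\hbar}\left[\mathcal F(x_1)+\frac12\mathcal F(x_2)-\frac12\mathcal F(x_0)\right].
\end{equation}
Here $\mathcal F(x)=\Psi(\frac12+x)-\ln x$, $\Psi$ is the digamma function, and $x_j=(B_{tr}/B)\,\tau_1(1/\tau_\phi+j/\tau_s)$. The transport field is $B_{tr}$, and $\tau_\phi$ is the phase relaxation time. The spin relaxation rate is $1/\tau_s=2\Omega_3^2\tau_3$, where $\tau_n$ is the relaxation time of the $n$th angular harmonic. To leading order in $k_F=\sqrt{2\pi p}$, Eq.~(\ref{main}) gives
\begin{equation}
\frac1{\tau_s}\le\frac{2\alpha_{\max}^2(2\pi p)^3\,\tau_3}{\hbar^2}.
\label{rate}
\end{equation}
A measured rate above this value cannot be explained by the Rashba term of Eq.~(\ref{H}), whatever the unknown shape of the well.

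Since $\mathcal F(x)\simeq1/(24x^2)$ at large $x$, the curvature of $\Delta\sigma$ at $B=0$ is negative when
\[
\frac{2}{(1+y)^2}+\frac{1}{(1+2y)^2}<1,\qquad y=\frac{\tau_\phi}{\tau_s},
\]
that is, when $y>0.591$. The antilocalization maximum therefore requires
\begin{equation}
p>p_c=\frac1{2\pi}\left(\frac{0.591\,\hbar^2}{2\alpha_{\max}^2\tau_3\tau_\phi}\right)^{1/3}.
\label{pc}
\end{equation}

For holes confined to In$_{0.2}$Ga$_{0.8}$As with $\Delta_s=90$~meV, the six-band limit is $220$~meV\,nm$^3$. The relaxation times reported in Ref.~\onlinecite{Minkov} at $p=8\times10^{11}$~cm$^{-2}$ correspond to $27$--$46$~meV\,nm$^3$; the spread reflects the range of $\tau_3$ given there. With the representative values $\tau_3=0.15$~ps and $\tau_\phi=30$~ps, Eq.~(\ref{pc}) gives $p_c\simeq1.3\times10^{11}$~cm$^{-2}$. In the experiment the maximum disappears at $(3$--$3.8)\times10^{11}$~cm$^{-2}$. Both comparisons are compatible with the Rashba interpretation. If penetration into the unstrained barriers matters, the form with $E_g$ should be used, and it is less restrictive.

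These statements refer to the Hamiltonian (\ref{H}). They do not cover the Dresselhaus terms, heavy-light mixing by interface bonds,\cite{Durnev} position-dependent $\gamma_i$, or spin relaxation during the scattering event.\cite{AGP} The well (\ref{well}) shows that the constant cannot be lowered appreciably within the model; a real layer of finite thickness can only approximate it.

In summary, the cubic Rashba coefficient of holes in a compressively strained well has an upper limit that does not depend on the confining potential. The limit holds in the six-band model for any split-off energy, and in the four-band model it is optimal to a fraction of a percent for the materials considered. It restricts both the gain available from heterostructure design and the Rashba spin relaxation rate extracted from antilocalization.

\appendix
\section{Effective Hamiltonian of the ground subband}
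\label{appA}

In the orbital basis $|\pm\rangle=(|x\rangle\pm i|y\rangle)/\sqrt2$ and $|z\rangle$, the kinetic matrix has the elements
\begin{eqnarray*}
T_{++}&=&T_{--}=ak_z^2+(\gamma_1+\gamma_2)k^2,\\
T_{zz}&=&(a+6\gamma_2)k_z^2+ak^2,\\
T_{z\pm}&=&\beta_0k_zk_\pm,\qquad \beta_0=3\sqrt2\,\gamma_3,\\
T_{-+}&=&3(\bar\gamma k_+^2-\tilde\gamma k_-^2).
\end{eqnarray*}
At $k=0$ the operator $H-E_0$ equals $h$ on the heavy-hole states $|{+}\!\uparrow\rangle$ and $|{-}\!\downarrow\rangle$. On the pairs $(z\!\uparrow,+\!\downarrow)$ and $(z\!\downarrow,-\!\uparrow)$ it equals, respectively,
\begin{equation}
\mathcal L_\pm=\begin{pmatrix}
h+6\gamma_2k_z^2+\frac32\Delta+\frac12D & \pm D/\sqrt2\\
\pm D/\sqrt2 & h+D
\end{pmatrix}.
\end{equation}
By definition, $E_g$ is the bottom of the spectrum of $\mathcal L_\pm$.

Consider the equation $\mathcal L_\pm\Phi=(\psi',0)$. Its second row gives $\Phi=(\zeta,\mp R\zeta/\sqrt2)$. Since $D(1-R)=hR$, its first row is then Eq.~(\ref{zeta}). In particular,
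\[
X=\langle\Phi,\mathcal L_\pm\Phi\rangle\ge E_g\left(\|\zeta\|^2+\tfrac12\|R\zeta\|^2\right).
\]
This gives the two values of $d_g$ used in the text.

Let $V_1$ and $V_2$ be the parts of $T$ that are linear and quadratic in $k$. The operator $V_1$ is of first order in $k_z$ and $V_2$ is bounded, so perturbation theory converges at small $k$. Let $\mathcal G$ be the inverse of $H-E_0$ at $k=0$, restricted to the complement of the ground doublet. The operator $\mathcal GV_1$ maps the two states of the doublet to
\begin{eqnarray*}
\Phi_\uparrow&=&-i\beta_0k_+\left[\zeta\,|z\!\uparrow\rangle-(R\zeta/\sqrt2)\,|{+}\!\downarrow\rangle\right],\\
\Phi_\downarrow&=&-i\beta_0k_-\left[\zeta\,|z\!\downarrow\rangle+(R\zeta/\sqrt2)\,|{-}\!\uparrow\rangle\right].
\end{eqnarray*}
The term $V_1$ has no elements inside the doublet. At order $k^2$ the effective Hamiltonian is $V_2-V_1\mathcal GV_1$. It is proportional to the unit matrix and gives Eq.~(\ref{mass}). At order $k^3$ it is
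\[
-V_2\mathcal GV_1-V_1\mathcal GV_2+V_1\mathcal GV_1\mathcal GV_1 .
\]
Its diagonal elements vanish because $V_1$ and $V_2$ conserve spin.

Consider the element from $|{+}\!\uparrow\rangle$ to $|{-}\!\downarrow\rangle$. Using $\langle\psi,R\zeta\rangle=J$, each of the first two terms gives $-i\beta_0k_+T_{-+}J/\sqrt2$. The third term is
\begin{eqnarray*}
\langle\Phi_\downarrow|V_1|\Phi_\uparrow\rangle&=&
\frac{\beta_0^3k_+^3}{\sqrt2}\left[\langle R\zeta,k_z\zeta\rangle-\langle\zeta,k_zR\zeta\rangle\right]\\
&=&-i\sqrt2\,\beta_0^3k_+^3\,\langle R\zeta,\zeta'\rangle .
\end{eqnarray*}
The sum of the three terms is $-i(\alpha_3k_+^3-\alpha_1k^2k_-)$, with the coefficients of Eq.~(\ref{alpha}).

As $\Delta_0\to\infty$ in a fixed well, $h(1+R/2)$ increases to $3h/2$, so $\zeta\to\frac23G\psi'$. Also, $\|(1-R)\zeta\|^2\le\langle\zeta,h\zeta\rangle/D\to0$, while $\|\zeta'\|$ stays bounded by Eq.~(\ref{energy}). Hence Eq.~(\ref{alpha}) tends to Eq.~(\ref{four}).

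\section{Splitting at finite quasimomentum}
\label{appB}

A $z$-independent unitary transformation\cite{Broido} splits the four-band Hamiltonian, including warping, into the blocks
\begin{equation}
H_\pm=\begin{pmatrix}
A_h & C\mp\beta\,\partial_z\\
C\pm\beta\,\partial_z & A_l
\end{pmatrix}.
\end{equation}
Here $C=\sqrt3\,\gamma_\theta k^2$, $\beta=2\sqrt3\,\gamma_3k$, and
\begin{eqnarray*}
A_h&=&h+E_0+(\gamma_1+\gamma_2)k^2,\\
A_l&=&A_h+4\gamma_2k_z^2+\Delta(z)-2\gamma_2k^2 .
\end{eqnarray*}
Let $E_\pm$ be the lowest levels of $H_\pm$, assumed to be bound states, so that $2\hbar\Omega=|E_+-E_-|$. The trial state $(\psi,0)$ gives
\begin{equation}
E_\pm\le E_0+(\gamma_1+\gamma_2)k^2 .
\label{trial}
\end{equation}

Suppose that $\Delta_k=\Delta_s-2\gamma_2k^2>0$. Let $E=E_\sigma$ be the lower of the two levels. By Eq.~(\ref{trial}), $A_l-E\ge4\gamma_2k_z^2+\Delta_k$, so $G_k=(A_l-E)^{-1}$ exists and is positive. For a fixed real upper component $f$, the minimum of the quadratic form of $H_\pm-E$ over the lower component is
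\[
W_\pm=\langle f,(A_h-E)f\rangle-\langle Cf\pm\beta f',G_k(Cf\pm\beta f')\rangle .
\]
Take for $f$ the upper component of the ground state of $H_\sigma$, scaled to $\|f\|=1$. Then $W_\sigma=0$, and therefore $W_{-\sigma}=4\sigma C\beta\langle f',G_kf\rangle$. The minimizing state for $H_{-\sigma}$ has norm at least one. Using it as a trial state, we find
\begin{equation}
2\hbar\Omega\le4C\beta\,|\langle f',G_kf\rangle| .
\label{B3}
\end{equation}

Put $\kappa^2=\Delta_k/(4\gamma_2)$ and $\varphi_\pm=\kappa f\pm f'$. For any real $\chi$ we have $\langle\chi,(A_l-E)\chi\rangle\ge4\gamma_2\|\kappa\chi\mp\chi'\|^2$. Consequently,
\begin{eqnarray*}
0&\le&\langle\varphi_\pm,G_k\varphi_\pm\rangle
=\max_\chi\left[2\langle\varphi_\pm,\chi\rangle-\langle\chi,(A_l-E)\chi\rangle\right]\\
&\le&\sup_\chi\left[2\langle f,\kappa\chi\mp\chi'\rangle-4\gamma_2\|\kappa\chi\mp\chi'\|^2\right]
\le\frac1{4\gamma_2}.
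\end{eqnarray*}
The difference between the two quantities $\langle\varphi_\pm,G_k\varphi_\pm\rangle$ is $4\kappa\langle f',G_kf\rangle$. Hence $|\langle f',G_kf\rangle|\le1/(8\sqrt{\gamma_2\Delta_k})$. Together with Eq.~(\ref{B3}), this proves Eq.~(\ref{fin1}).

For arbitrary $k$, put $M=3\gamma_3^2/\gamma_2$. The operator $H_\pm-E_0-(\gamma_1+\gamma_2-M)k^2$ is the sum of $h$, the nonnegative strain term, and the matrix
\[
\begin{pmatrix}
Mk^2 & C\mp i\beta k_z\\
C\pm i\beta k_z & 4\gamma_2k_z^2+(M-2\gamma_2)k^2
\end{pmatrix}.
\]
Its determinant is $[M(M-2\gamma_2)-3\gamma_\theta^2]k^4$. This is nonnegative because $M-2\gamma_2\ge\gamma_2$ and $\gamma_\theta\le\gamma_3$. The matrix is therefore nonnegative for every $k_z$, and $E_\pm\ge E_0+(\gamma_1+\gamma_2-M)k^2$. Comparison with Eq.~(\ref{trial}) proves Eq.~(\ref{fin2}).

\end{document}
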